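# Sharpness of the Osgood condition for smooth solutions of stirred generalized SQG equations on the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider active scalars on the whole plane whose Biot–Savart law differs from that of the 2D Euler equation by a slowly growing multiplier $m(\Lambda)$. The scalar is also advected by a prescribed incompressible field, the *stirring*. If
$$\int_2^\infty\frac{dr}{r(\log r)m(r)}=\infty,$$
then no stirring that is log-Lipschitz in space and integrable in time can make a smooth solution discontinuous.

We prove that this criterion is sharp. Whenever the integral converges, there is a solution with $C_c^\infty$ data that becomes discontinuous at one point in finite time, and we determine its blow-up rate. The stirring is arbitrarily small in a class with modulus of continuity $r\log^\varepsilon(1/r)$, so it cannot create a discontinuity by itself. No boundary is used. The corresponding problem without stirring remains open.

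## 1. Introduction

This paper concerns the generalized surface quasi-geostrophic (SQG) equations
$$\partial_t\theta+(u+v)\cdot\nabla\theta=0,\qquad u=\nabla^\perp(-\Delta)^{-1}m(\Lambda)\theta,\qquad \theta|_{t=0}=\theta_0, \tag{1.1}$$
on $\mathbb R^2$. Here $\nabla^\perp=(-\partial_2,\partial_1)$, $\Lambda=(-\Delta)^{1/2}$, and $v(x,t)$ is a given divergence-free field. We work with the class of slowly growing multipliers introduced by Miao, Tan, Xue and Xue [MTXX].

**(H1)** $m\in C^5(\mathbb R_+)$ is positive and nondecreasing, $m(r)$ and $rm'(r)$ have finite limits as $r\to0^+$, and $|\partial_r^km'(r)|\le Cr^{-k}m'(r)$ for $1\le k\le4$.

**(H2)** There is $\gamma\ge0$ such that, as $r\to\infty$,
$$m(r)\to\infty,\qquad \frac{r(\log r)m'(r)}{m(r)}\to\gamma,\qquad \frac{rm''(r)}{m'(r)}\to-1 .$$

For these multipliers the velocity is
$$u=K*\theta,\qquad K(z)=\frac{(z_2,-z_1)}{|z|^2}\,G(|z|), \tag{1.2}$$
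where $G(\sigma)$ is comparable to $m(1/\sigma)$ for small $\sigma$. The Euler equation corresponds to $m\equiv1$. The two model cases of (H1)–(H2) are:

- the Log-Euler equations, $m(r)=\log^\beta(1+r)$ with $\beta>0$;
- the Loglog-Euler equations, $m(r)=\log^\beta(1+\log(1+r^2))$ with $\beta>0$.

### 1.1. Global regularity versus finite-time singularity

First take $v=0$. Chae, Constantin and Wu [CCW] proved global regularity for the Loglog-Euler equations with $\beta\le1$. Elgindi [E] and Dabkowski, Kiselev, Silvestre and Vicol [DKSV] extended this to multipliers satisfying the Osgood condition
$$\int_2^\infty\frac{dr}{r(\log r)m(r)}=\infty. \tag{O}$$

Whether (O) is necessary is the question that motivates [MTXX]. There, patch solutions on the half-plane are shown to become singular when (O) fails. The proof adapts the scenario found by Kiselev, Ryzhik, Yao and Zlatoš [KRYZ] for $m(r)=r^\alpha$. See [Z1] for smooth data on the half-plane with such power laws, and [TXX] for patches in the Osgood range.

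In these singular solutions the scalar does not vanish on the wall. After odd reflection, the data therefore already jump across a line. To our knowledge, no singularity from smooth data on $\mathbb R^2$ has appeared in the literature for any multiplier satisfying (H2). For power-law multipliers on the plane, see [CDLM].

### 1.2. Stirred flows

The same difficulty is familiar for the Euler equation. Double exponential gradient growth occurs at a boundary [KS, Z2], while the boundaryless problem is much harder; see [JYZ, CZ] and the references there.

The closest precedents for our approach are two papers of Denisov. In [D1] he obtains double exponential growth on finite time intervals, for smooth data that depend on the interval. In [D2] he lets two Euler patches merge at a double exponential rate in the presence of a regular external strain. We adopt the second point of view, but for smooth solutions and in finite time.

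Sharpness of Osgood's criterion for *linear* transport is studied in [CK, LLT], where the prescribed velocity itself violates the criterion. Here the prescribed field satisfies it with room to spare.

### 1.3. Main results

For $0<\varepsilon\le1$ let
$$\|v\|_{(\varepsilon)}=\|v\|_{L^\infty}+\sup_{0<|x-y|\le1/2}\frac{|v(x)-v(y)|}{|x-y|\log^\varepsilon(1/|x-y|)} .$$
The case $\varepsilon=1$ is the log-Lipschitz norm, which is the regularity of an Euler velocity with bounded vorticity.

**Theorem 1.** *Assume (H1)–(H2), and suppose that (O) fails. Let $0<\varepsilon\le1$ and $\delta>0$. Then there are a time $T\in(0,\delta)$, a datum $\theta_0\in C_c^\infty(\mathbb R^2)$ with $0\le\theta_0\le1$, and a divergence-free field $v\in C^\infty(\mathbb R^2\times[0,T))$ supported in a fixed disc, such that*
$$\int_0^T\|v(t)\|_{(\varepsilon)}\,dt<\delta, \tag{1.3}$$
*and such that (1.1) has a smooth solution on $[0,T)$, supported in a fixed disc, with the following properties.*

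*(i) There is a point $x_*$ such that, as $t\to T$, $\theta(t)$ converges in $C^\infty_{\rm loc}(\mathbb R^2\setminus\{x_*\})$. The limit takes both values $0$ and $1$ in every neighborhood of $x_*$.*

*(ii) For $0\le t<T$,*
$$C^{-1}(T-t)\le\int_{\|\nabla\theta(t)\|_{L^\infty}}^\infty\frac{dr}{r(\log r)m(r)}\le C(T-t).$$

*(iii) For $0\le t<T$,*
$$\int_0^t\|\nabla v(s)\|_{L^\infty}\,ds\le C\big(\log\log\|\nabla\theta(t)\|_{L^\infty}\big)^2 .$$

The converse is the classical Osgood argument, as in [E]. We include it so that both halves are stated for the same class of stirrings.

**Theorem 2.** *Assume (H1)–(H2) and (O). Let $T<\infty$, and let $v$ be smooth and divergence-free on $\mathbb R^2\times[0,T)$ with $\int_0^T\|v\|_{(1)}dt<\infty$. If $\theta$ is a smooth solution of (1.1) on $[0,T)$ with $\theta_0\in C_c^\infty$, then the functions $\theta(t)$, $0\le t<T$, have a common modulus of continuity.*

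**Remark 1 (criticality of the Osgood condition).** Together, the theorems show that a smooth solution of (1.1) can lose continuity under an $L^1_t$ log-Lipschitz stirring if and only if (O) fails. For the model cases they give the following.

| Equation | Range | Behavior |
|---|---|---|
| Loglog-Euler | $\beta\le1$ | continuity persists |
| Loglog-Euler | $\beta>1$ | singularity, $\log\log\Vert\nabla\theta\Vert_{L^\infty}\approx(T-t)^{-1/(\beta-1)}$ |
| Log-Euler | $\beta>0$ | singularity, $\log\Vert\nabla\theta\Vert_{L^\infty}\approx(T-t)^{-1/\beta}$ |

**Remark 2 (the singularity is self-induced).** If $\varepsilon<1$, then by (1.3) a passive scalar advected by $v$ stays bounded up to time $T$ in every Hölder space of exponent less than one. Moreover,
$$\log\|\nabla\theta(t)\|_{L^\infty}\le\log\|\nabla\theta_0\|_{L^\infty}+\int_0^t\|\nabla u\|_{L^\infty}ds+\int_0^t\|\nabla v\|_{L^\infty}ds .$$
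By (iii), the last term is only the squared logarithm of the left-hand side, up to a constant. All but a vanishing fraction of the stretching is thus done by $u$.

**Remark 3 (what is not proved).** We have not been able to remove the stirring, and Theorem 1 does not decide whether smooth solutions with $v=0$ can blow up. Our $v$ is constructed together with $\theta$, and we do not obtain $\nabla v\in L^1(0,T;L^\infty)$. The theorem does show that any proof of global regularity beyond (O) must fail under arbitrarily small perturbations of the form (1.3).

### 1.4. Organization of the paper

Section 2 contains the estimates on the kernel, and Section 3 proves Theorem 2.

Section 4 proves Theorem 1 by iterating one step. A thin straight front is bent into a rounded right angle. The corner generates a hyperbolic flow that is stronger than the stirring by a logarithmic factor, as in the example of Bahouri and Chemin [BC] and in [KS]. This flow reduces the thickness of part of the front to a higher power of itself. The front is then straightened again. At scale $R$ the step takes time about $1/m(1/R)$, and the scales obey $R_{n+1}=R_n^{11/10}$. The total time is therefore finite exactly when (O) fails.

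Implicit constants depend only on $m$ and on fixed cutoff functions, unless a subscript indicates otherwise.

## 2. The kernel function and the velocity of a front

Put $\mu(\sigma)=m(1/\sigma)$. We use the following result.

**Lemma 1** ([MTXX, Lemmas 1 and 2]). *Under (H1)–(H2), formula (1.2) holds with $G\in C^1(0,\infty)$, and there is $c_0>0$ such that*
$$G(\sigma)\approx\mu(\sigma),\quad \sigma|G'(\sigma)|\lesssim\mu(\sigma)\quad(\sigma<c_0),\qquad |G(\sigma)|+|G'(\sigma)|\lesssim1\quad(\sigma\ge c_0).$$

By (H2), $d\log m(e^D)/d\log D\to\gamma$ as $D\to\infty$. Consequently
$$\mu(\sigma^A)\lesssim_A\mu(\sigma)\quad(\sigma\le\tfrac12,\ A\ge1),\qquad \int_0^\ell\mu(\sigma)\,d\sigma\lesssim\ell\mu(\ell)\quad(\ell\le20). \tag{2.1}$$
In addition, for small $\sigma$,
$$\begin{cases}\mu(\sigma^{11/10})\ge(1+c)\mu(\sigma)\ \text{ for some }c>0,&\text{if }\gamma>0,\\ \mu(\sigma)\lesssim_\kappa\log^\kappa(1/\sigma)\ \text{ for every }\kappa>0,&\text{if }\gamma=0.\end{cases} \tag{2.2}$$

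Fix $0\le\varphi\in C_c^\infty((\frac12,1))$ with $\int\varphi(s)\,ds/s=1$, and set
$$K_\sigma(z)=K(z)\varphi(|z|/\sigma),\qquad G_\sigma=\int_0^\infty G(s)\varphi(s/\sigma)\frac{ds}{s}.$$
Then $K=\int_0^\infty K_\sigma\,d\sigma/\sigma$, and $G_\sigma\approx\mu(\sigma)$ for $\sigma<c_0$. For $\sigma\le20$ we have $|K_\sigma|\lesssim\mu(\sigma)/\sigma$ and $|\nabla K_\sigma|\lesssim\mu(\sigma)/\sigma^2$.

The matrix $\nabla K_\sigma$ is even and has integral zero. Its integral over any half-plane bounded by a line through the origin therefore vanishes. This is the cancellation used for vortex patches in [BCo]. In particular, if $0\le\theta\le1$ and $\sigma\le20$, then
$$|K_\sigma*\theta|\lesssim\sigma\mu(\sigma),\qquad|\nabla K_\sigma*\theta|\lesssim\mu(\sigma)\min\{1,\sigma\|\nabla\theta\|_{L^\infty}\}. \tag{2.3}$$

The cancellation fails at a right angle.

**Lemma 2.** *Let $Q=\{z_2>|z_1|\}$, and let $J$ be the Jacobian matrix of the field $(-x_2,-x_1)$. Then $\int_Q\nabla K_\sigma\,dz=G_\sigma J$.*

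*Proof.* Write $K_\sigma=(z_2,-z_1)k(|z|)$. Then $\int sk\,ds=G_\sigma$ and $\int s^2k'\,ds=-2G_\sigma$. The diagonal entries of $\nabla K_\sigma$ are odd in $z_1$, so they integrate to zero. The other two entries give
$$\int_Q\Big(k+\frac{z_2^2k'}{|z|}\Big)=\frac\pi2G_\sigma-2G_\sigma\Big(\frac\pi4+\frac12\Big)=-G_\sigma,$$
$$-\int_Q\Big(k+\frac{z_1^2k'}{|z|}\Big)=-\frac\pi2G_\sigma+2G_\sigma\Big(\frac\pi4-\frac12\Big)=-G_\sigma .\qquad\square$$

Near a front without corners, on the other hand, the logarithm does not appear.

**Lemma 3.** *Let $0<\ell_0\le\ell\le1$ and $0\le\nu\le1$. Let $\theta$ be smooth, with $0\le\theta\le1$ and $|\nabla\theta|\le1/\ell_0$. Suppose that on $B(x,\ell)$ we have $\theta(y)=\Theta(y_1,y_2-f(y_1))$, where, on the strip $|y_1-x_1|\le\ell$:*

- *$|f'|\le A$ and $|f''|\le A/\ell$;*
- *$\Theta$ is smooth, equals $0$ for very negative $y_2$, and equals $1$ for very positive $y_2$;*
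- *$|\partial_1\Theta|\le\nu\,\partial_2\Theta$.*

*Then, for $0\le r\le\ell$,*
$$\int_r^\ell|\nabla K_\sigma*\theta(x)|\,\frac{d\sigma}\sigma\lesssim_A\mu(\max\{r,\ell_0\})\Big(1+\nu\log\frac\ell{\ell_0}\Big).$$

*Proof.* By (2.3), the scales $\sigma\le\ell_0$ contribute at most $C\ell_0^{-1}\int_0^{\ell_0}\mu\lesssim\mu(\ell_0)$.

For the other scales, write $\theta=\int_0^1\mathbf 1_{\{\theta>c\}}\,dc$. The function $\Theta$ is nondecreasing in every direction $h$ with $h_2\ge\nu|h_1|$. Hence, in $B(x,\ell)$, the set $\{\theta>c\}$ is the region above the graph of a function $f_c$ for which $f_c-f$ is $\nu$-Lipschitz.

Let $d=|x_2-f_c(x_1)|$. If $d>(A+2)\sigma$, then the indicator function is constant on $B(x,\sigma)$. In any case, $\{\theta>c\}$ differs in $B(x,\sigma)$ from the half-plane $\{y_2-x_2>f'(x_1)(y_1-x_1)\}$ by a set of measure at most $C_A\sigma(d+\nu\sigma+\sigma^2/\ell)$. Therefore
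$$|\nabla K_\sigma*\mathbf 1_{\{\theta>c\}}(x)|\lesssim_A\mu(\sigma)\Big(\frac d\sigma+\nu+\frac\sigma\ell\Big)\mathbf 1_{\{(A+2)\sigma\ge d\}}.$$
Integrate over $\max\{r,\ell_0\}\le\sigma\le\ell$, using that $\mu$ is nonincreasing, and then over $c$. $\square$

## 3. Continuity under the Osgood condition

*Proof of Theorem 2.* The $L^1$ and $L^\infty$ norms of $\theta$ are conserved. By Lemma 1, the kernel $\int_1^\infty K_\sigma\,d\sigma/\sigma$ has bounded gradient. Let $r=|x-y|\le\frac14$. Using the first bound in (2.3) for $\sigma\le r$ and the second for $r\le\sigma\le1$, we obtain
$$|u(x)-u(y)|\lesssim_{\theta_0}\int_0^r\mu\,d\sigma+r\int_r^1\mu\,\frac{d\sigma}\sigma+r\lesssim r\log(1/r)\,\mu(r).$$
Set
$$\Omega(r)=\int_r^{1/4}\frac{ds}{s\log(1/s)\mu(s)}\quad(r\le\tfrac14),\qquad\Omega(r)=0\quad(r>\tfrac14).$$
By (O), $\Omega(r)\to\infty$ as $r\to0$. Since $\mu\gtrsim1$ on $(0,\frac14]$, the distance $r(t)$ between two trajectories of $u+v$ satisfies
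$$\Big|\frac d{dt}\Omega(r(t))\Big|\lesssim_{\theta_0}1+\|v(t)\|_{(1)} .$$
Hence $\Omega(r(0))\ge\Omega(r(t))-B$, with $B$ independent of $t<T$ and of the trajectories. The inverse flow maps thus have a common modulus of continuity, and so do the functions $\theta(t)$. $\square$

## 4. Finite-time singularity

### 4.1. Set-up and mechanism

We prescribe the total velocity $V$, let it transport $\theta$, and define the stirring as $V-u$ near the support of $\theta$. The task is to choose $V$ so that it almost coincides with the velocity induced by the scalar it transports.

**Definition.** A smooth function $\theta$ with $0\le\theta\le1$, supported in $[-2,2]^2$, is an *$R$-front at $z\in\mathbb R$* if, on the rectangle $\mathcal R=\{|x_1-z|\le4R,\ |x_2|\le1\}$,
$$\theta=0\ \text{ for }x_2\le-R^2,\qquad\theta=1\ \text{ for }x_2\ge R^2,\qquad|\partial_1\theta|\le R\,\partial_2\theta .$$

From now on, norms of induced velocities are taken on $B_4=B(0,4)$. Only the scales $\sigma\le20$ contribute there.

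**Proposition 4.** *There are constants $C_0,C_1\ge1$, depending only on $m$, with the following property. Let $A\ge3$, let $R$ be small depending on $A$, and put $D=\log(1/R)$ and $M=\mu(R)$. Let $\theta^\flat$ be an $R$-front at $z$ with $\|\nabla\theta^\flat\|_{L^\infty}\le R^{-A}$.*

*Then there are a time $\tau\approx1/M$ and a smooth divergence-free field $V$ on $\mathbb R^2\times[0,\tau]$, vanishing near $t=0$ and $t=\tau$ and supported in*
$$S=[z-2R,z+2R]\times[-C_0R,C_0R],$$
*such that the following holds. If $\partial_t\theta+V\cdot\nabla\theta=0$ with $\theta(0)=\theta^\flat$, and $w=K*(\theta-\theta^\flat)$, then:*

*(a) $\int_0^\tau\|\nabla V\|_{L^\infty}dt\le C_1D$ and $\int_0^\tau\|V\|_{L^\infty}dt\lesssim DR$;*

*(b) $\theta(\tau)$ is an $R^{11/10}$-front at a point $z'$ with $|z'-z|\le R$;*

*(c) $\|w(t)\|_{L^\infty}\lesssim MR$ for all $t$, $\ \|\nabla w(\tau)\|_{L^\infty}\lesssim_AM$, and*
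$$\int_0^\tau\|\nabla(V-w)\|_{L^\infty}\,dt\lesssim_A1 .$$

The main point is the gain of a factor $D$ between (a) and the last estimate in (c).

We now construct $V$. Translate coordinates so that $z=0$, and set
$$\rho=R^{4/3},\qquad\langle x\rangle=\sqrt{|x|^2+\rho^2},\qquad g(x_1)=\sqrt{x_1^2+2\rho^2},\qquad\Phi(x)=\frac{x_2^2-x_1^2}2-\rho^2 .$$
The graph of $g$ is the upper branch of the hyperbola $\{\Phi=0\}$. Choose $f\in C_c^\infty((-2R,2R))$ with
$$f=g\ \text{ on }[-R,R],\qquad\int f=0,\qquad|f|\lesssim|x_1|+\rho,\qquad|f'|\lesssim1,\qquad|f''|\lesssim\frac1{|x_1|+\rho}.$$
Such an $f$ is obtained by cutting off $g$ at scale $R$ and subtracting a bump supported in $(R,2R)$.

Fix $C_0$ so that $|f|+R\le C_0R/2$. Let $\chi\in C_c^\infty((-1,1))$ equal $1$ on $[-\frac12,\frac12]$, and define
$$V_b=\nabla^\perp\Big(\chi\Big(\frac{x_2}{C_0R}\Big)\int_{-\infty}^{x_1}f\Big).$$
Then $V_b$ is supported in $S$, $|V_b|\lesssim R$ and $|\nabla V_b|\lesssim1$. Also $V_b=(0,f(x_1))$ for $|x_2|\le C_0R/2$.

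Next let $\eta$ be smooth and nondecreasing, with $\eta=0$ on $(0,1]$ and $\eta=1$ on $[2,\infty)$. Define
$$\lambda(r)=\int_0^\infty\eta\Big(\frac\sigma r\Big)\Big(1-\eta\Big(\frac{4\sigma}R\Big)\Big)G_\sigma\frac{d\sigma}\sigma,\qquad V_h=\nabla^\perp\big(\Phi(x)\,\lambda(\langle x\rangle)\big).$$
By (2.1), $G_\sigma\approx M$ for $\rho\le\sigma\le R$. Hence $\lambda(r)=0$ for $r\ge R/2$, and for $\rho\le r\le R$,
$$\lambda(r)=\int_r^RG_\sigma\frac{d\sigma}\sigma+O(M),\qquad|(r\partial_r)^k\lambda|\lesssim_kM\quad(k\ge1). \tag{4.1}$$
Since $\nabla^\perp\Phi=(-x_2,-x_1)$ and $|\Phi|\lesssim\langle x\rangle^2$, we obtain
$$\nabla V_h=\lambda(\langle x\rangle)J+O(M),\qquad|\nabla V_h|\lesssim MD,\qquad|V_h|\lesssim MDR. \tag{4.2}$$

The field $V$ acts in three consecutive phases.

- **Bending.** During a time $1/(MD)$, $V=a'(t)V_b$. Here $a$ increases smoothly from $0$ to $1$ and is constant near both endpoints.
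- **Stretching.** $V=\kappa(t)V_h$. Here $\kappa$ is smooth and compactly supported in the phase, and $0\le\kappa\le1$. We take $\kappa=1$ except during a total time of at most $2/(MD)$. The integral $\int\kappa\,dt=\tau_*\approx1/M$ is fixed in Section 4.2.
- **Straightening.** During a time $1/(MD)$, $V=-a'(t)V_b$, with $a$ as in the first phase.

Then $\tau\approx1/M$, and (4.2) gives (a). As $V$ does not depend on $\theta^\flat$, the constant $C_1$ does not depend on $A$. By (a),
$$\|\nabla\theta(t)\|_{L^\infty}\le R^{-A-C_1}\qquad(0\le t\le\tau). \tag{4.3}$$

### 4.2. Thinning of the front

We call the set $\{x\in\mathcal R:\nabla\theta(x,t)\ne0\}$ the *layer*. During bending, $V$ is an exact vertical shear on the layer. Set
$$d=x_2-f(x_1),\qquad E=\partial_1+f'(x_1)\partial_2 .$$
At the start of the stretching phase the layer therefore satisfies
$$|d|\le R^2,\qquad|E\theta|\le R\,\partial_2\theta. \tag{4.4}$$

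**Lemma 5.** *There is a choice of $\tau_*\approx1/M$, and a point $z'$ with $|z'|\approx R^{31/30}$, such that the following holds. Throughout the stretching phase the layer satisfies*
$$|d|\lesssim R^{5/3},\qquad|E\theta|\lesssim R^{1/3}\,\partial_2\theta. \tag{4.5}$$
*At the end of that phase, the part of the layer in $\{|x_1-z'|\le4R^{11/10}\}$ satisfies*
$$|d|\lesssim R^{23/10},\qquad|E\theta|\lesssim R^{19/15}\,\partial_2\theta. \tag{4.6}$$

*Proof.* Nothing moves outside the invariant disc $\{\langle x\rangle<R/2\}$, so there (4.5) follows from (4.4). Inside the disc we have $f=g$. We use $\int^t\kappa$ as the time variable.

*Step 1: coordinates.* On $U=\{x_2>0,\ |\Phi|\le\rho^2/2\}$, introduce coordinates $(P,\xi)$ by
$$x=\rho\sqrt{2(1+P)}\,(-\sinh\xi,\cosh\xi),\qquad P=\Phi/\rho^2\in[-\tfrac12,\tfrac12].$$
On $U$,
$$x_2\approx g\approx\langle x\rangle\approx\rho e^{|\xi|},\qquad d=\frac{2\rho^2P}{x_2+g},\qquad\nabla^\perp\Phi=\partial_\xi. \tag{4.7}$$

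Since $\langle x\rangle^2=\rho^2(1+2(1+P)\cosh2\xi)$, all derivatives of $\log\langle x\rangle$ in $(P,\xi)$ of positive order are bounded. Regard $\lambda(\langle x\rangle)$ as a function of $(P,\xi)$. By (4.1), its derivatives of positive order are $O(M)$. The trajectories of $V_h$ satisfy
$$\dot P=-P\,\lambda_\xi,\qquad\dot\xi=\lambda+P\,\lambda_P. \tag{4.8}$$
This vector field has Lipschitz constant $O(M)$ on the strip $|P|\le\frac12$, although its size can be $MD$.

The *reference trajectory* starts at $(P,\xi)=(0,0)$ and stays on $P=0$. Let $\tau_*$ be the time at which it reaches $\xi_1=3D/10$, and let $z'$ be its abscissa at that time. Then $|z'|\approx\rho e^{\xi_1}=R^{31/30}$. Up to time $\tau_*$ we have $\langle x\rangle\lesssim R^{31/30}$, so $\lambda\approx MD$ by (4.1). Hence $\tau_*\approx1/M$.

*Step 2: initial bounds.* Consider a particle of the layer with initial position $x^0$ in the disc, and put
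$$b=\frac{R^2\langle x^0\rangle}{\rho^2}\le R^{1/3}.$$
Since $\Phi=d(2g+d)/2$, (4.4) shows that $x^0\in U$ and that $|P|\lesssim b$ initially. A direct computation gives
$$\theta_\xi=-x_2E\theta+\frac{x_1d}g\,\partial_2\theta,\qquad2(1+P)\theta_P=x_1E\theta+\Big(d+\frac{2\rho^2}g\Big)\partial_2\theta .$$
In the disc, $\rho^2/g\gtrsim R^{5/3}\gg R^2$. So (4.4) implies that, initially,
$$|\theta_\xi|\lesssim R^2\partial_2\theta,\qquad\theta_P\gtrsim\frac{\rho^2}{\langle x^0\rangle}\,\partial_2\theta>0 .$$
Thus $q=\theta_\xi/\theta_P$ initially satisfies $|q|\lesssim b$.

*Step 3: propagation.* By (4.8), $|\dot P|\lesssim M|P|$. As $M\tau_*\lesssim1$, the particle remains in $U$, with $|P|\lesssim b$.

Differentiate the transport equation in the coordinates $(P,\xi)$. Since $|\partial_\xi\dot P|=|P\lambda_{\xi\xi}|\lesssim Mb$, along the trajectory we have
$$\Big|\frac d{dt}\theta_\xi\Big|\lesssim M\big(b|\theta_P|+|\theta_\xi|\big),\qquad\Big|\frac d{dt}\theta_P\Big|\lesssim M\big(|\theta_P|+|\theta_\xi|\big).$$
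Hence $|\dot q|\lesssim M(b+|q|+q^2)$. Because $b$ is small, $\theta_P$ stays positive and $|q|\lesssim b$ up to time $\tau_*$.

*Step 4: return to Cartesian coordinates.* We have
$$EP=\frac{x_1d}{g\rho^2},\qquad E\xi=-\frac{d+2\rho^2/g}{2\rho^2(1+P)},\qquad\partial_2P=\frac{x_2}{\rho^2},\qquad\partial_2\xi=\frac{x_1}{2\rho^2(1+P)} .$$
By (4.7) and Step 3, at the current position $x$ of the particle,
$$|d|\lesssim\frac{b\rho^2}{\langle x\rangle},\qquad|E\theta|\lesssim\frac b{\langle x\rangle}\,\theta_P,\qquad\partial_2\theta\gtrsim\frac{\langle x\rangle}{\rho^2}\,\theta_P .$$
Therefore
$$|d|\lesssim R^2\frac{\langle x^0\rangle}{\langle x\rangle},\qquad|E\theta|\lesssim R^2\frac{\langle x^0\rangle}{\langle x\rangle^2}\,\partial_2\theta. \tag{4.9}$$
Since $\langle x^0\rangle\le R$ and $\langle x\rangle\ge\rho$, this proves (4.5).

Finally, consider a particle of the layer that ends in $\{|x_1-z'|\le4R^{11/10}\}$. As $R^{11/10}\ll|z'|$, its final position has $\xi=\xi_1+O(1)$ and $\langle x\rangle\approx R^{31/30}$. Compare it backward in time with the reference trajectory, using the Lipschitz bound for (4.8). This gives $|\xi(0)|\lesssim1$, that is, $\langle x^0\rangle\lesssim\rho$. Inserting these values into (4.9) gives (4.6). $\square$

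*Proof of Proposition 4(b).* On $\mathcal R$, the solution always equals $1$ at $x_2=1$ and $0$ at $x_2=-1$. It is therefore $1$ above the layer and $0$ below it. By (4.5), the layer stays in the region where $V_b=(0,f)$ during straightening. That phase consequently turns $d$ into $x_2$ and $E$ into $\partial_1$.

Since $\frac{23}{10}>2\cdot\frac{11}{10}$ and $\frac{19}{15}>\frac{11}{10}$, (4.6) shows that $\theta(\tau)$ is an $R^{11/10}$-front at $z'$ when $R$ is small. $\square$

We also record a consequence of (4.5). On all of $\mathcal R$, the final state satisfies
$$|\partial_1\theta(\tau)|\lesssim R^{1/3}\,\partial_2\theta(\tau). \tag{4.10}$$

### 4.3. Estimates on the velocity fields

*Proof of Proposition 4(c).* Constants here may depend on $A$, except in the first estimate.

The function $\theta-\theta^\flat$ is bounded by $1$ and supported in $S$. So $\|w\|_{L^\infty}\lesssim\int_0^{CR}\mu\lesssim MR$.

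For $\sigma\ge R$ we have $|\nabla K_\sigma*(\theta-\theta^\flat)|\lesssim MR^2/\sigma^2$. Consequently
$$\nabla w=I[\theta]-I[\theta^\flat]+O(M),\qquad I[\theta](x):=\int_0^R\nabla K_\sigma*\theta(x)\,\frac{d\sigma}\sigma. \tag{4.11}$$
If $\operatorname{dist}(x,S)>R$, then $I[\theta](x)=I[\theta^\flat](x)$ and $\nabla V(x)=0$. We may thus assume that $\operatorname{dist}(x,S)\le R$, in which case $B(x,R)\subset\mathcal R$.

Put $\ell_0=R^{A+C_1}$. By (4.3), $|\nabla\theta|\le1/\ell_0$, and by (2.1), $\mu(\ell_0)\lesssim M$. Apply Lemma 3 with $\ell=R$ and with $f$ replaced by $0$, using the definition of an $R$-front and (4.10). This yields
$$|I[\theta^\flat]|+|I[\theta(\tau)]|\lesssim M(1+R^{1/3}D)\lesssim M. \tag{4.12}$$
Together with (4.11), this proves the bound on $\nabla w(\tau)$.

At all times, (2.3) gives $|I[\theta]|\lesssim MD$. Bending, straightening and the times at which $\kappa\ne1$ have total duration $O(1/(MD))$. On this set of times, the integrals of both $\|\nabla V\|_{L^\infty}$ and $\|\nabla w\|_{L^\infty}$ are $O(1)$.

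Since $\tau\lesssim1/M$, it remains to prove that during the stretching phase
$$I[\theta](x)=\nabla V_h(x)+O(M). \tag{4.13}$$
Let $r=\min\{\langle x\rangle,R\}$ and $\ell=cr$, where $c>0$ is a small constant.

*Scales $\sigma\le\ell$.* If $B(x,\ell)$ misses the layer, these scales contribute nothing. Otherwise, let $y$ be a point of the layer in $B(x,\ell)$. Then
$$r/2\le\langle y\rangle\lesssim|y_1|+\rho$$
by (4.5) and the bound on $|f|$. For $c$ small, it follows that $|f''|\lesssim1/\ell$ on $[x_1-\ell,x_1+\ell]$. By (4.5), Lemma 3 applies with $\nu\lesssim R^{1/3}$. The contribution of these scales is $O(M)$.

*Scales $\ell\le\sigma\le r$.* By (2.3) these contribute $O(M)$.

*Scales $r\le\sigma\le R$.* If $\langle x\rangle\ge R/4$, these contribute $O(M)$. In this case $\nabla V_h(x)=O(M)$ by (4.1) and (4.2), so (4.13) holds.

Suppose now that $\langle x\rangle<R/4$. The scales $\sigma\ge R/2$ again contribute $O(M)$. For $r\le\sigma\le R/2$ we have $B(x,\sigma)\subset B(0,R)$. In $B(0,R)$, $\theta$ agrees with $\mathbf 1_Q$ outside a $C\rho$-neighborhood of $\partial Q$. This follows from (4.5) and the inequality $0\le g-|x_1|\le\sqrt2\rho$.

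Hence $\theta(x+y)=\mathbf 1_Q(y)$ for all $y\in B(0,\sigma)$ outside a set of measure $O(\langle x\rangle\sigma)$. As $\nabla K_\sigma$ is even, Lemma 2 gives
$$\nabla K_\sigma*\theta(x)=G_\sigma J+O\big(M\langle x\rangle/\sigma\big).$$
Integrating in $\sigma$ and using (4.1) and (4.2), we find
$$I[\theta](x)=J\int_{\langle x\rangle}^RG_\sigma\frac{d\sigma}\sigma+O(M)=\nabla V_h(x)+O(M).$$
This proves (4.13), and with it Proposition 4. $\square$

### 4.4. The finite-time singularity analysis

*Proof of Theorem 1.* Fix $A=\max\{3,10C_1\}$ and a small $R_0>0$. Put
$$R_{n+1}=R_n^{11/10},\qquad D_n=\log(1/R_n)=(11/10)^nD_0,\qquad M_n=\mu(R_n).$$

*Step 1: the iteration.* Let $W$ be smooth and nondecreasing, with $W=0$ on $(-\infty,-1]$ and $W=1$ on $[1,\infty)$. Let $\chi_0\in C_c^\infty((-2,2)^2)$ satisfy $0\le\chi_0\le1$ and $\chi_0=1$ on $[-1,1]^2$. Define
$$\theta_0(x)=\chi_0(x)\,W(x_2/R_0^2).$$
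This is an $R_0$-front at $z_0=0$, and $\|\nabla\theta_0\|_{L^\infty}\le R_0^{-A}$.

Since $R_n^{-A-C_1}\le R_{n+1}^{-A}$, (4.3) allows Proposition 4 to be applied repeatedly. We obtain times $0=t_0<t_1<\cdots$ with $t_{n+1}-t_n\approx1/M_n$, points $z_n$, rectangles $S_n$, and smooth functions $V$ and $\theta$ such that
$$\partial_t\theta+V\cdot\nabla\theta=0,\qquad\theta(t_n)\text{ is an }R_n\text{-front at }z_n .$$

Let $T=\lim t_n$. By (2.1), $M_n\le M_{n+1}\lesssim M_n$. The substitution $r=e^D$ then gives
$$T-t_n\approx\sum_{k\ge n}\frac1{M_k}\approx\int_{D_n}^\infty\frac{dD}{D\,m(e^D)}=\int_{1/R_n}^\infty\frac{dr}{r(\log r)m(r)}. \tag{4.14}$$
As (O) fails, $T$ is finite, and $T\to0$ as $R_0\to0$.

*Step 2: the stirring.* Let $u=K*\theta$. On $B_4$, write $V-u=\nabla^\perp\psi$ with $\psi(0,t)=0$. Choose $\zeta\in C_c^\infty(B_4)$ with $\zeta=1$ on $B(0,3)$, and set
$$v=\nabla^\perp(\zeta\psi).$$
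This field is smooth for $t<T$ and divergence-free. On a neighborhood of the support of $\theta$ we have $u+v=V$, so $\theta$ solves (1.1). Both $\|v\|_{(\varepsilon)}$ and $\|v\|_{W^{1,\infty}}$ are bounded by the corresponding norms of $V-u$ on $B_4$.

Let $u_0=K*\theta_0$, and let $w_n(t)=K*(\theta(t)-\theta(t_n))$. For $t\in[t_n,t_{n+1}]$,
$$V-u=\big(V-w_n(t)\big)-\sum_{k<n}w_k(t_{k+1})-u_0. \tag{4.15}$$

To estimate $u_0$, note that
$$\nabla K_\sigma*\theta_0=\chi_0\,\nabla K_\sigma*W(x_2/R_0^2)+O(\sigma\mu(\sigma)).$$
Apply Lemma 3 with $f=0$ and $\nu=0$ to the scales $\sigma\ge|x-y|$, and (2.3) to the smaller scales. This gives $\|u_0\|_{L^\infty}\lesssim1$, $\|\nabla u_0\|_{L^\infty}\lesssim M_0$, and
$$|u_0(x)-u_0(y)|\lesssim|x-y|\min\{\mu(|x-y|),M_0\}\qquad(|x-y|\le\tfrac12). \tag{4.16}$$

*Step 3: proof of (1.3).* Splitting at $|x-y|=R_n^{1/2}$ shows that any field $Z$ on $B_4$ satisfies
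$$\|Z\|_{(\varepsilon)}\lesssim D_n^{-\varepsilon}\|\nabla Z\|_{L^\infty}+R_n^{-1/2}\|Z\|_{L^\infty}.$$
Proposition 4 therefore gives
$$\int_{t_n}^{t_{n+1}}\|V-w_n\|_{(\varepsilon)}\,dt\lesssim D_n^{-\varepsilon},\qquad\|w_n(t_{n+1})\|_{(\varepsilon)}\lesssim M_nD_n^{-\varepsilon}.$$
By (4.15),
$$\int_0^T\|v\|_{(\varepsilon)}\,dt\lesssim T\|u_0\|_{(\varepsilon)}+\sum_{n\ge0}D_n^{-\varepsilon}\big(1+M_n(T-t_n)\big). \tag{4.17}$$

If $\gamma>0$, then (2.2) and (4.14) give $M_n(T-t_n)\lesssim1$. Also, (4.16) gives $\|u_0\|_{(\varepsilon)}=o(M_0)$ as $R_0\to0$.

If $\gamma=0$, then (2.2) gives $M_n\lesssim_\varepsilon D_n^{\varepsilon/2}$. Together with (4.16), it also gives $\|u_0\|_{(\varepsilon)}\lesssim_\varepsilon1$.

In both cases the right-hand side of (4.17) tends to $0$ as $R_0\to0$. We fix $R_0$ so that (1.3) holds and $T<\delta$.

*Step 4: proof of (i).* Since $|z_{n+1}-z_n|\le R_n$, the rectangles $S_n$ converge to a point $x_*=(z_*,0)$. On any compact set not containing $x_*$, $\theta(t)$ is independent of $t$ for $t$ close to $T$.

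The points $(z_n,\pm2C_0R_n)$ lie outside $S_k$ for every $k\ge n$. Hence
$$\theta(z_n,2C_0R_n,t)=1,\qquad\theta(z_n,-2C_0R_n,t)=0\qquad(t_n\le t<T). \tag{4.18}$$
These points converge to $x_*$, which proves (i).

*Step 5: proof of (ii) and (iii).* For $t\in[t_n,t_{n+1}]$, (4.18) and (4.3) give
$$(4C_0R_n)^{-1}\le\|\nabla\theta(t)\|_{L^\infty}\le R_n^{-A-C_1}.$$
Thus $\log\|\nabla\theta(t)\|_{L^\infty}\approx D_n$. By (2.1), changing the lower limit $D_n$ in (4.14) by a bounded factor changes that integral by a bounded factor. This proves (ii).

Finally, (4.15) and Proposition 4 give
$$\int_{t_k}^{t_{k+1}}\|\nabla v\|_{L^\infty}\,dt\lesssim1+\frac1{M_k}\Big(M_0+\sum_{j<k}M_j\Big)\lesssim k+1 .$$
Sum over $k\le n$, and use $n+1\lesssim\log D_n\lesssim\log\log\|\nabla\theta(t)\|_{L^\infty}$. This proves (iii). $\square$
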